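\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{\textsf{#1}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ok}{\mathbf{O}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\YFS}{\mathbb{YFS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathsf{t}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PLab}{PLab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title[Schur--Weyl duality for the Okada algebra]{Schur--Weyl duality\\ and cellularity for the Okada algebra}
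\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Okada algebras $\Ok_N(X,Y)$ form a tower whose generic branching graph is the Young--Fibonacci lattice. Hivert and Scott proved that they are cellular diagram algebras, and asked whether they take part in a Schur--Weyl duality.

We show that they do, for all parameters and over every commutative ring. The Okada arc-diagrams act on an explicit tensor space and form a basis of its endomorphisms as a comodule over a bialgebra. The centralizer of this action is quasi-hereditary, the tensor space is a tilting module for it, and the cellular structure of Hivert and Scott follows. The costandard comodules have Okada's clone Schur functions as characters.

We also treat tensor spaces too small to be faithful. We determine the kernel and obtain the same results for a family of quotients that includes the Temperley--Lieb, blob and higher blob algebras. Finally, we give a tableau formula for clone Schur functions, a bijective RSK correspondence, and an obstruction to replacing the bialgebra by a Hopf algebra.
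\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Okada algebras and their diagrams}
Let $X=(x_1,x_2,\dots)$ and $Y=(y_1,y_2,\dots)$ be sequences in a commutative ring $\K$. The \defn{Okada algebra} $\Ok_N=\Ok_N(X,Y)$ has generators $\E_1,\dots,\E_{N-1}$ and relations
\begin{equation}\label{eq:okada}
\E_i^2=x_i\E_i,\qquad \E_i\E_j=\E_j\E_i\quad(|i-j|\ge2),\qquad \E_{i+1}\E_i\E_{i+1}=y_i\E_{i+1}.
\end{equation}
Okada \cite{Oka94} showed that for generic parameters these algebras are semisimple and branch according to the Young--Fibonacci lattice \cite{Sta88}. He also attached a \defn{clone Schur function} to each vertex of the lattice.

Hivert and Scott \cite{HS26} described $\Ok_N$ for arbitrary parameters in a field. It has a basis $(\E_D)$ indexed by $N!$ labelled non-crossing arc-diagrams. This basis is cellular, with one cell module $V^S$ for each element $S$ of the set $\YFS_N$ of Fibonacci sets of rank $N$ \cite[Theorem 6.3]{HS26}. Harikrishnan \cite{Har26} has since used the diagrams to build a Gelfand model for generic parameters.

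\subsection{Centralizer algebras}
The diagram basis and the cellular structure of the Temperley--Lieb algebra have a common source. The diagrams are intertwiners of a tensor space for quantum $\mathrm{SL}_2$, and this tensor space is a tilting module \cite{DPS98,AST18}. In \cite[Section 9.1]{HS26}, Hivert and Scott single out the existence of such a duality for the Okada algebras as a central open problem. They note that no known object has the clone Schur functions as characters, that no known tableaux have them as generating functions, and that the available RSK map, due to Nzeutchap, is not surjective.

Our question is therefore: \textbf{are the Okada arc-diagrams the intertwiners of a tensor space, and does their cellular structure come from it?} The answer is yes, with no restriction on the parameters.

\begin{theorem}\label{theo:main}
Let $\K$ be a nonzero commutative ring and let $X,Y$ be arbitrary. There are explicit free modules $W_1,W_2,\dots$ of finite rank, and a bialgebra $\B$ coacting on each of them, such that the following holds for every $N$, with $W=W_1\otimes\dots\otimes W_N$.
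\begin{enumerate}
\item The algebra $\Ok_N$ acts on $W$, with $\E_i$ acting through a rank one operator on $W_i\otimes W_{i+1}$. If $\Sch_N=\End_{\Ok_N}(W)$, the action gives an isomorphism
\[
\Ok_N\simeq\End_{\Sch_N}(W)=\End^{\B}(W),
\]
where $\End^{\B}$ denotes comodule endomorphisms.
\item The algebra $\Sch_N$ is the dual of a subcoalgebra of $\B$. It is split quasi-hereditary, with standard and costandard modules $\Delta(S)$ and $\nabla(S)$ indexed by $S\in\YFS_N$, and $W$ is a tilting module for it.
\item The diagram basis of $\Ok_N$ is cellular over $\K$, and $V^S\simeq\Hom_{\Sch_N}(\Delta(S),W)$.
\item The character of the comodule $\nabla(S)$ is the non-commutative clone Schur function of $S$.
\end{enumerate}
\end{theorem}

When $\K$ is a field and $\Ok_N$ is semisimple, this becomes the familiar decomposition $W\simeq\bigoplus_S V^S\otimes\nabla(S)$.

\subsection{Small tensor spaces and truncations}
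Classical Schur--Weyl duality also describes what happens when the tensor space is too small to be faithful. We do the same for the class of \defn{tensor models} of Definition~\ref{def:model}. Call a set $J$ of positive integers \defn{admissible} for $(X,Y)$ if
\begin{itemize}
\item $i,i+2\in J$ implies $i+1\in J$;
\item for $i\in J$, the parameter $y_i$ is invertible and $x_iy_{i+1}=y_ix_{i+2}$.
\end{itemize}
Let $\Ok_N^J$ be the quotient of $\Ok_N$ by the relations
\begin{equation}\label{eq:extra}
\E_i\E_{i+1}\E_i=y_i\E_i\qquad(i\in J,\ i\le N-2).
\end{equation}

\begin{theorem}\label{theo:general}
For every tensor model, the set $J=\{i:\operatorname{rank}W_i=\operatorname{rank}W_{i+2}\}$ is admissible, and every admissible set arises in this way. Statements \textup{(1)--(4)} of Theorem~\ref{theo:main} hold for every tensor model, with $\Ok_N^J$ in place of $\Ok_N$, and with the sets and diagrams that are reduced in the sense of Definition~\ref{def:reduced}.
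\end{theorem}

Theorem~\ref{theo:main} is the case $J=\varnothing$. The sets $J=\{k,k+1,\dots\}$ give the higher blob algebras announced in \cite[Section 8.1]{HS26}. Over a field with all $y_i\ne0$, \emph{every} solution of \eqref{eq:okada} by rank one operators on adjacent factors, with $\dim W_1\ge2$, is a tensor model after an extension of scalars (Proposition~\ref{prop:rank-one}). So the description of the kernel and the double centralizer property hold for all of these solutions.

\subsection{Tableaux and the limits of the duality}
For generic parameters one can take $\dim W_i=i$. The costandard modules then have bases indexed by simple tableaux. After a birational change of variables, the clone Schur functions are their generating functions, and an insertion algorithm gives a bijective RSK correspondence (Theorem~\ref{theo:rsk}).

Our tensor factors vary with $i$, and our partner is a bialgebra rather than a Hopf algebra. Section~\ref{sec:limits} shows in what sense both features are forced. It does not exclude Hopf algebras that depend on $N$ or act on infinite dimensional spaces.

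\subsection{Earlier constructions}
Tensor models extend the representations of the Temperley--Lieb algebra attached to a bilinear form \cite{DL90,Bic03}, and $\B$ is obtained by the construction of \cite{RTF90}. A tilting tensor space for the blob algebra was studied by Martin and Ryom-Hansen \cite{MR04}. The closest work in method is that of Raedschelders and Van den Bergh \cite{RV17} on Manin's Hopf algebras. From it we take the definition of $\Delta$ and $\nabla$ as a kernel and a cokernel, and the plan of filtering the endomorphisms of a functor by the spaces $\Hom(\nabla,\Delta)$. The passage from a tilting module to a cellular basis follows Andersen, Stroppel and Tubbenhauer \cite{AST18}. We prove the versions of these arguments that we need.

\section{Background}

Throughout, $\K$ is a nonzero commutative ring and $[N]=\{1,\dots,N\}$. We write $M^\vee$ for the dual of a module and $f^\tp$ for the transpose of a map. Projective modules are finitely generated. We use repeatedly that a surjection between projective modules of the same constant rank is bijective.

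\subsection{Fibonacci sets}
A \defn{Fibonacci set} of rank $N$ is a set $S=\{s_1<\dots<s_k\}\subseteq[N]$ with $k\equiv N$ and $s_j\equiv j$ modulo $2$. Its complement in $[N]$ is a disjoint union of pairs $\{i,i+1\}$, and we write $F(S)$ for the set of these $i$. A \defn{run} of $S$ is a maximal interval of integers in $S$. If a run starts at $a>1$, then $a\ge3$ and $a-1,a-2\notin S$.

In the Young--Fibonacci lattice, a set $T$ of rank $N+1$ covers a set $S$ of rank $N$, written $S\lessdot T$, when one of them is the other with its largest element removed. A \defn{chain} will mean a saturated chain starting at rank $0$. The \defn{dominance order} on $\YFS_N$ is given by $S\preceq T$ if $\#S\le\#T$ and, for each $j\le\#S$, the $j$th largest element of $S$ is at most the $j$th largest element of $T$. We fix a total order $\le$ on $\YFS_N$ refining it.

\subsection{Arc-diagrams}
We need half diagrams whose nodes form an arbitrary Fibonacci set.

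\begin{definition}
A \defn{half diagram on} $T\in\YFS_N$ is a non-crossing partial matching of $T$ in which no unmatched node lies between two nodes matched to each other. The matched pairs are its \defn{closed arcs} and the unmatched nodes are its \defn{propagating arcs}. The \defn{foot} of an arc is its lowest node. An arc is \defn{nested} in every closed arc that surrounds it and in every propagating arc below it. Each arc carries a positive integer label, which is at most its foot and has the parity of its foot. The label of an arc exceeds the label of every arc in which it is nested.
\end{definition}

The \defn{parent label} of an arc is the label of the innermost arc in which it is nested, or $0$ if there is none. We write $\PLab(H)$ for the set of labels of the propagating arcs of $H$.

\begin{remark}\label{rem:growth}
Let $t=\max T$. A half diagram on $T$ is obtained from a unique half diagram $H^-$ on $T\setminus\{t\}$ in one of two ways. Either $t$ closes the highest propagating arc, or $t$ carries a new propagating arc, whose label $\ell\le t$ has the parity of $t$ and exceeds the other propagating labels. These choices correspond exactly to the sets of rank $t$ that cover $\PLab(H^-)$, viewed in rank $t-1$.
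\end{remark}

It follows that $\PLab(H)\in\YFS_N$. Clearly $\PLab(H)\preceq T$. Equality holds only for the half diagram $\id_T$, in which each node is propagating and is its own label.

Half diagrams on $[N]$ are those of \cite{HS26}, and they are in bijection with chains ending in rank $N$. An \defn{Okada arc-diagram} $D=H\bowtie H'$ is obtained by gluing two of them with equal propagating labels. There are $N!$ such diagrams \cite[Lemma 4.4 and Proposition 4.13]{HS26}. They form a monoid under concatenation, where loops are erased and a composite arc receives the least label of its pieces. Let $\mathsf A_i$ be the diagram with a closed arc $\{i,i+1\}$ labelled $i$ on each side, all other arcs being horizontal and labelled by their heights. Hivert and Scott attach to each $D$ a word $\E_D$ in the generators, with $\E_{\mathsf A_i}=\E_i$, and prove over a field that
\begin{equation}\label{eq:hs-product}
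\E_C\E_D=\lambda(C,D)\,\E_{C\cdot D},
\end{equation}
where $\lambda(C,D)$ is a monomial in $X,Y$ \cite[Proposition 6.2 and Corollary 6.15]{HS26}. We use \eqref{eq:hs-product} only to identify our basis with theirs.

\subsection{Clone Schur functions}
Let $S$ have rank $n$, and write $S|m$ for $S\cap[m]$ viewed in rank $m$. The clone Schur function $s_S$ is $1$ for $n=0$ and $x_1$ for $n=1$. For $n\ge2$ it is
\begin{equation}\label{eq:clone}
s_S=\begin{cases}
s_{S|n-2}\,y_{n-1}&\text{if }n\notin S,\\
s_{S|n-1}\,x_n-s_{S|n-2}\,y_{n-1}&\text{if }n\in S,\ n-1\in S,\\
s_{S|n-3}\,(y_{n-2}x_n-x_{n-2}y_{n-1})&\text{if }n\in S,\ n-1\notin S.
\end{cases}
\end{equation}
In commuting variables, this is the cofactor expansion of the tridiagonal determinants in \cite[Definition 7.1]{HS26}. Keeping the factors in the order written gives the non-commutative clone Schur function. Okada's Pieri rule \cite[Proposition 3.3]{Oka94} states that
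\begin{equation}\label{eq:pieri}
s_S\,x_{n+1}=\sum_{T\gtrdot S}s_T.
\end{equation}

\section{Tensor models}

In this section we define the tensor spaces on which the Okada algebras act, and we construct them for all parameters.

\subsection{Basic definition}
Let $W_1,W_2,\dots$ be free modules of finite ranks $d_i\ge1$. Suppose given vectors $c_i\in W_i\otimes W_{i+1}$ and linear forms $k_i$ on $W_i\otimes W_{i+1}$, which we think of as cups and caps. They amount to maps
\[
C_i:W_i^\vee\to W_{i+1},\quad\varphi\mapsto(\varphi\otimes\id)(c_i),\qquad
K_i:W_{i+1}\to W_i^\vee,\quad v\mapsto k_i(\,\cdot\otimes v).
\]
The two zigzags are
\begin{align*}
\beta_i&=(k_i\otimes\id)(\id\otimes c_{i+1})=C_{i+1}K_i^\tp:W_i\to W_{i+2},\\
\beta_i^*&=(\id\otimes k_{i+1})(c_i\otimes\id)=C_i^\tp K_{i+1}:W_{i+2}\to W_i.
\end{align*}
Put $J=\{i:d_i=d_{i+2}\}$.

\begin{definition}\label{def:model}
These data form a \defn{tensor model} for $(X,Y)$ if the following conditions hold.
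\begin{enumerate}
\item[(M1)] $k_i(c_i)=x_i$ and $\beta_i^*\beta_i=y_i\,\id$ for all $i$.
\item[(M2)] Each $C_i$ is split injective and each $K_i$ is surjective.
\item[(M3)] For $a=1$, and for each $a\ge3$ with $a-2\notin J$, there are $z_t\in W_t$ and $\zeta_t\in W_t^\vee$, for $t\ge a$, such that
\[
\zeta_t(z_t)=1,\qquad k_t(z_t\otimes z_{t+1})=0,\qquad(\zeta_t\otimes\zeta_{t+1})(c_t)=0,
\]
and such that $\beta_{a-2}^*z_a=0$ and $\zeta_a\beta_{a-2}=0$ if $a\ge3$.
\end{enumerate}
\end{definition}

We call the sequence in (M3) a \defn{vacuum starting at} $a$. It will play the role of a highest weight vector. Exchanging $c_i$ and $k_i$ gives the \defn{dual model} on the modules $W_i^\vee$. It is again a tensor model, with the same $X$, $Y$ and $J$.

Let $\E_i$ act as $c_ik_i$ on the factors $W_i\otimes W_{i+1}$. Then $\E_i^2=k_i(c_i)\E_i$, and $\E_{i+1}\E_i\E_{i+1}$ acts as $\beta_i^*\beta_i\otimes c_{i+1}k_{i+1}$. So (M1) gives an action of $\Ok_N$ on $W_1\otimes\dots\otimes W_N$.

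Both sides of the identity
\begin{equation}\label{eq:slide}
(\beta_i^*\otimes\id)(c_{i+2})=(\id\otimes\beta_{i+1})(c_i)
\end{equation}
equal $(\id\otimes k_{i+1}\otimes\id)(c_i\otimes c_{i+2})$. Dually, $k_{i+2}(\beta_i\otimes\id)=k_i(\id\otimes\beta_{i+1}^*)$.

\begin{lemma}\label{lem:J}
In a tensor model, $J$ is admissible. For $i\in J$ the map $\beta_i$ is invertible, the relation \eqref{eq:extra} holds on the tensor space, and
\begin{equation}\label{eq:lower}
(\beta_i\otimes\beta_{i+1})(c_i)=y_i\,c_{i+2}.
\end{equation}
\end{lemma}
\begin{proof}
By (M2) the ranks $d_i$ are weakly increasing, which gives the first condition for admissibility. Also $\beta_i$ is split injective and $\beta_i^*$ is surjective. For $i\in J$ both are therefore invertible, so $y_i$ is a unit and $\beta_i\beta_i^*=y_i\,\id$. This gives \eqref{eq:extra}, since $\E_i\E_{i+1}\E_i$ acts as $c_ik_i\otimes\beta_i\beta_i^*$. Applying $\beta_i\otimes\id$ to \eqref{eq:slide} gives \eqref{eq:lower}. Applying $k_{i+2}$ to \eqref{eq:lower} and using the dual of \eqref{eq:slide} gives $x_iy_{i+1}=y_ix_{i+2}$.
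\end{proof}

\begin{example}\label{ex:diagonal}
Suppose that $\K$ contains units $t_{i,a}$, for $1\le a\le i$, such that
\begin{equation}\label{eq:t}
x_i=t_{i,1}+\dots+t_{i,i},\qquad y_i=t_{i,a}\,t_{i+1,a}\quad(a\le i).
\end{equation}
The \defn{diagonal model} has $W_i=\K^i$, $c_i=\sum_{a\le i}e_a\otimes e_a$ and $k_i(e_a\otimes e_b)=\delta_{ab}t_{i,a}$. One can take $z_i=e_i$ and $\zeta_i=e_i^\vee$ in every vacuum. The equations \eqref{eq:t} can be solved recursively over $\mathbb Q(X,Y)$. They define a birational change of variables between $(X,Y)$ and $((t_{i,i})_{i\ge1},Y)$.
\end{example}

\subsection{Existence}
In terms of $M_i=(K_iC_i)^\tp\in\End(W_i)$, condition (M1) reads
\begin{equation}\label{eq:M}
\tr M_i=x_i,\qquad K_iM_{i+1}C_i=y_i\,\id.
\end{equation}
We can therefore build a model by choosing $M_1$, then $(C_1,K_1,M_2)$, and so on.

\begin{theorem}\label{theo:existence}
For every $\K$, $X$, $Y$ and every admissible set $J$, there is a tensor model with this set $J$.
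\end{theorem}
\begin{proof}
Call $i\ge0$ \emph{flat} if $i\in J$ or $i-1\in J$. By admissibility, $i$ and $i+1$ are both flat exactly when $i\in J$. Start from $W_0=0$. If $i$ is flat, put
\begin{equation}\label{eq:flat}
W_{i+1}=W_i^\vee,\qquad C_i=\id,\qquad K_i=M_i^\tp,\qquad M_{i+1}=y_i(M_i^\tp)^{-1}.
\end{equation}
If $i$ is not flat, put $W_{i+1}=W_i^\vee\oplus W_i^\vee\oplus\K^3\oplus\K^2$, let $C_i$ be the inclusion of the first summand, and put
\[
K_i=(M_i^\tp,\id,0,0),\qquad
M_{i+1}=\begin{pmatrix}\id&0\\ y_i-M_i^\tp&\id\end{pmatrix}\oplus Z\oplus\id_{\K^2}.
\]
Here $Z$ is the companion matrix of $\lambda^3-p\lambda^2+q\lambda-1$, so that $\tr Z=p$ and $\tr Z^{-1}=q$. Choose $p$ so that $\tr M_{i+1}=x_{i+1}$. If $i+1\in J$, choose $q$ so that $y_{i+1}\tr M_{i+1}^{-1}=x_{i+2}$.

In both cases $K_iC_i=M_i^\tp$ and $K_iM_{i+1}C_i=y_i\,\id$. For flat $i$ we must check that $M_i$ is invertible and that $\tr M_{i+1}=x_{i+1}$. If $i-1$ is not flat, then $i\in J$ and both facts hold by construction. If $i-1$ is flat, then $i-1\in J$. Hence $M_i$ is invertible and $M_{i+1}=y_iy_{i-1}^{-1}M_{i-1}$, whose trace is $x_{i+1}$ by admissibility. This proves (M1) and (M2). Moreover $d_i=d_{i+2}$ exactly when $i\in J$.

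Each $W_i$ splits off a distinguished summand $\K^2$, with basis $e_0,e_1$: the last summand after a non-flat step, and the dual of the previous one after a flat step. The map $M_i$ respects the splitting and is scalar on this summand. Let $z_i=e_{i\bmod2}$, and let $\zeta_i$ be the corresponding coordinate. If $i$ is not flat, then $K_iz_{i+1}=0$ and $\zeta_{i+1}C_i=0$. If $i$ is flat, the two pairings in (M3) vanish because $i$ and $i+1$ have different parities.

Finally, let $a\ge3$ with $a-2\notin J$. If $a-1$ is not flat, then $\beta_{a-2}^*z_a=0$ and $\zeta_a\beta_{a-2}=0$ by the above. Otherwise $a-2$ is not flat. Then $K_{a-1}z_a$ is a multiple of a coordinate of the distinguished summand of $W_{a-1}$, and it vanishes on $\im C_{a-2}$. Likewise $\zeta_aC_{a-1}$ is evaluation at a vector of that summand, which $K_{a-2}$ kills. The same two equalities follow.
\end{proof}

\subsection{Rank one representations}
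Over a field with nonzero $y_i$, the axioms are almost automatic.

\begin{proposition}\label{prop:rank-one}
Let $\K$ be a field and let all $y_i$ be nonzero. Suppose that rank one operators $\E_i$ on finite dimensional spaces $W_i\otimes W_{i+1}$, for $i\ge1$, satisfy \eqref{eq:okada}, and write $\E_i=c_ik_i$. Then \textup{(M1)} and \textup{(M2)} hold. If $d_1\ge2$, then \textup{(M3)} holds over the rational function field $\K(p,q)$, and over $\K$ itself if moreover $d_2\ge3$.
\end{proposition}
\begin{proof}
The computation after Definition~\ref{def:model} gives (M1). Since $C_i^\tp K_{i+1}C_{i+1}K_i^\tp$ is invertible, (M2) follows.

Given $z_t$ and $\zeta_t$, a vacuum can be continued as soon as the kernel of $k_t(z_t\otimes\cdot\,)$ is not contained in the line spanned by $C_t\zeta_t$. This always holds when $d_{t+1}\ge3$. If $a\ge3$ and $a-2\notin J$, then $d_a>d_{a-2}\ge2$, and $W_a=\im\beta_{a-2}\oplus\ker\beta_{a-2}^*$ with nonzero second summand. So a vacuum can be started at $a$ and continued indefinitely.

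It remains to pass through an initial segment $d_1=\dots=d_m=2$ when $a=1$. There the two vanishing conditions determine $z_t$ and $\zeta_t$, up to scalars, as the images of $z_1$ and $\zeta_1$ under linear isomorphisms defined over $\K$. Thus $\zeta_t(z_t)$ is a nonzero bilinear form in $(\zeta_1,z_1)$. It does not vanish at $z_1=(1,p)$, $\zeta_1=(1,q)$, and we rescale it to $1$.
\end{proof}

\section{Half diagrams as operators}

We now fix a tensor model and an integer $N$. We attach an operator to each half diagram and use these operators to decompose the tensor space.

\subsection{Elementary maps}
For $S\in\YFS_N$, let $W_S=\bigotimes_{s\in S}W_s$, with the factors in increasing order. The \defn{elementary maps} with target $W_T$ are
\begin{itemize}
\item $\alpha_i:W_{T\setminus\{i,i+1\}}\to W_T$, which inserts $c_i$, when $i,i+1\in T$;
\item $\beta_i:W_{(T\setminus\{i+2\})\cup\{i\}}\to W_T$, acting on one factor, when $i\ge1$ and $i+2$ starts a run of $T$.
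\end{itemize}
In both cases the source is indexed by a Fibonacci set $S\prec T$. Each elementary map $g$ has a \defn{reverse} $g^*$ in the opposite direction: $\alpha_i^*$ applies $k_i$, and $\beta_i^*$ was defined above. The reverses are the transposes of the elementary maps of the dual model.

\begin{lemma}\label{lem:local}
Let $g$ and $h$ be elementary maps with target $W_T$. Then $h^*g$ is a scalar multiple of a product of elementary maps and reverses that involves only sets $S\prec T$.
\end{lemma}
\begin{proof}
If $g$ and $h$ concern disjoint factors of $W_T$, we may apply $h^*$ first and $g$ second. The remaining cases are
\[
\alpha_i^*\alpha_i=x_i,\qquad\beta_i^*\beta_i=y_i,\qquad\alpha_i^*\alpha_{i+1}=\beta_i,\qquad\beta_i^*\alpha_{i+2}=\beta_{i+1}\alpha_i,
\]
and the duals of the last two. These are (M1), the definition of $\beta_i$, and \eqref{eq:slide}.
\end{proof}

Let $\iota_S:W_S\to W_{[N]}$ insert $c_i$ for all $i\in F(S)$, and let $\pi_S:W_{[N]}\to W_S$ apply the corresponding $k_i$. By (M2), $\iota_S$ is split injective and $\pi_S$ is surjective. The composite $\iota_S\pi_S$ is the action of $\mathsf e_S=\prod_{i\in F(S)}\E_i$. For an elementary map $W_S\to W_T$ we have, according to its type,
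\begin{equation}\label{eq:words}
\iota_T\alpha_i=\iota_S\quad\text{and}\quad\iota_S\alpha_i^*=\E_i\iota_T,\qquad\text{or}\qquad\iota_T\beta_i=\E_i\iota_S.
\end{equation}
The last identity follows from the first two, because $\beta_i$ factors as $\alpha_i^*\alpha_{i+1}$ through $T\cup\{i,i+1\}$.

\subsection{The operator of a half diagram}
For $\ell\le a$ of the same parity, put $\beta_{\ell\to a}=\beta_{a-2}\cdots\beta_{\ell+2}\beta_\ell:W_\ell\to W_a$.

\begin{definition}
Let $H$ be a half diagram on $T$ with $\PLab(H)=S$. The operator $[H]:W_S\to W_T$ is the tensor product of
\begin{itemize}
\item the map $\beta_{\ell\to a}$, for each propagating arc at $a$ with label $\ell$;
\item the vector $(\beta_{\ell\to a}\otimes\beta_{\ell+1\to b})(c_\ell)\in W_a\otimes W_b$, for each closed arc $a<b$ with label $\ell$.
\end{itemize}
We write $[H]^*:W_T\to W_S$ for the transpose of the operator of $H$ in the dual model.
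\end{definition}

Elementary maps also act on half diagrams: $\alpha_i$ adds a closed arc $\{i,i+1\}$ labelled $i$, and $\beta_i$ moves the node $i$ to $i+2$. Both operations preserve the labelling conditions and $\PLab$, and $g[H]=[gH]$.

\begin{lemma}\label{lem:factor}
Every half diagram $H\ne\id_T$ on $T$ has the form $gH'$ with $g$ elementary. One can choose $g$ so that, if $g=\alpha_\ell$, the largest element of $T\cup\{0\}$ below $\ell$ is the parent label of the arc $\{\ell,\ell+1\}$.
\end{lemma}
\begin{proof}
Call a node \emph{tight} if it is both the foot and the label of its arc. Let $t$ be the lowest node that is not tight, and let $t'$ be the preceding element of $T\cup\{0\}$. If $t$ is the foot of an arc labelled $\ell$, then $t'<\ell\le t-2$. So we can move $t$ to $t-2$, and we take $g=\beta_{t-2}$. Otherwise $t$ is joined to $t'$ by an arc labelled $t'$. If $t\ge t'+3$, we again take $g=\beta_{t-2}$. If $t=t'+1$, we take $g=\alpha_{t'}$. The last assertion then holds because all nodes below $t'$ are tight.
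\end{proof}

Thus the operators $[H]$ are exactly the products of elementary maps. In particular, they are closed under composition.

\begin{definition}\label{def:reduced}
An arc labelled $\ell$ is \defn{lowerable} if $\ell-2$ belongs to $J$ and exceeds its parent label. A half diagram is \defn{reduced} if it has no lowerable arc, and $H\bowtie H'$ is reduced if both halves are. A Fibonacci set $S$ is reduced if $\id_S$ is, that is, if no run of $S$ starts at an integer $a$ with $a-2\in J$.
\end{definition}

When $J=\varnothing$, everything is reduced. In general, replacing the label $\ell$ of a lowerable arc by $\ell-2$ gives another half diagram. For a closed arc, this multiplies $[H]$ by the unit $y_{\ell-2}$, by \eqref{eq:lower}. Repeating this step gives the following lemma.

\begin{lemma}\label{lem:reduce}
If $\PLab(H)$ is reduced, then $[H]$ is a unit multiple of $[H']$ for a reduced half diagram $H'$ with the same nodes and propagating labels.
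\end{lemma}

\subsection{Decomposition of the tensor spaces}
Let $I_S\subseteq W_S$ be the sum of the images of the elementary maps $g$ with target $W_S$. Put
\[
\nabla(S)=W_S/I_S,\qquad\Delta(S)=\bigcap_g\ker g^*\subseteq W_S.
\]
If $S$ is not reduced, one of these maps $g$ and its reverse are invertible, so both modules vanish. If $S$ is reduced, choose for each run of $S$ a vacuum starting at its least element. Taking tensor products over $S$ gives
\begin{equation}\label{eq:vacuum}
z_S\in\Delta(S),\qquad\zeta_S\in\nabla(S)^\vee,\qquad\zeta_S(z_S)=1.
\end{equation}
Let $\sigma_S\in\mathbb Z$ be the value of $s_S$ at $x_i=d_i$, $y_i=1$. It does not depend on the rank in which $S$ is viewed.

\begin{lemma}\label{lem:span}
For reduced $S$, there is a direct summand $L_S$ of $W_S$, of rank $\sigma_S$, with $W_S=L_S+I_S$.
\end{lemma}
\begin{proof}
We use the vacua just chosen. For $t\in S$, define $\Gamma_t\subseteq W_t$ to be the span of $\gamma_t=C_{t-1}\zeta_{t-1}$ if $t-1\in S$, the image of $\beta_{t-2}$ if $t\ge3$ starts a run, and $0$ if $t=1$. By (M2) and (M3), $\Gamma_t$ is a direct summand of $W_t$ contained in $\ker\zeta_t$. Hence we can write
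\[
W_t=\K z_t\oplus\Gamma_t\oplus U_t,\qquad\ker\zeta_t=\Gamma_t\oplus U_t.
\]
Then $W_S$ is the direct sum of the \emph{pieces} obtained by choosing one of the three summands at each $t\in S$. Call a piece \emph{standard} if it contains neither $\Gamma_t$ at the start of a run, nor $\K z_t\otimes\Gamma_{t+1}$ within a run. Let $L_S$ be the sum of the standard pieces.

A piece with $\Gamma_t$ at the start of a run lies in $I_S$. Next,
\[
c_t-z_t\otimes\gamma_{t+1}\in\ker\zeta_t\otimes W_{t+1}.
\]
So, modulo $\im\alpha_t$, a piece containing $\K z_t\otimes\Gamma_{t+1}$ lies in a sum of pieces that agree with it below $t$ and do not use $\K z_t$. Attach to each piece the word in $\{0,1\}^S$ marking where it uses $\K z_t$. The new pieces have lexicographically smaller words, and induction gives $W_S=L_S+I_S$.

To find the rank, let $n=\max S$. If $n$ starts a run, it contributes a factor $d_n-d_{n-2}$, or $d_1$ when $n=1$. Otherwise we extend the standard pieces for $S\setminus\{n\}$ in all ways, and discard those ending in $\K z_{n-1}\otimes\Gamma_n$. The discarded pieces correspond to the standard pieces for $S\setminus\{n-1,n\}$, with the same ranks. This is the recursion \eqref{eq:clone} for $\sigma_S$.
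\end{proof}

\begin{theorem}\label{theo:decomposition}
For every $T\in\YFS_N$, the operators $[H]$ give an isomorphism
\[
\bigoplus_{H\text{ reduced on }T}L_{\PLab(H)}\longrightarrow W_T.
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:span} and induction on $T$ show that $W_T$ is the sum of the modules $[H]L_{\PLab(H)}$ with $\PLab(H)$ reduced. By Lemma~\ref{lem:reduce}, the map is surjective. It remains to compare ranks, that is, to prove
\[
\sum_{H\text{ reduced on }T}\sigma_{\PLab(H)}=\prod_{t\in T}d_t.
\]
We use induction on $\#T$ and the notation of Remark~\ref{rem:growth}. The half diagram $H$ is reduced if and only if $H^-$ and $\PLab(H)$ are. If a non-reduced set $S$ covers a reduced one, then its largest element $\ell$ starts a run and $\ell-2\in J$. In that case $\sigma_S$ has the factor $d_\ell-d_{\ell-2}=0$. So, by \eqref{eq:pieri}, the reduced extensions of a reduced $H^-$ contribute $\sigma_{\PLab(H^-)}\,d_{\max T}$, as required.
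\end{proof}

Let $W_T^{\le S}$ be the sum of the images of all $[H]$ with $H$ on $T$ and $\PLab(H)\le S$. Let $W_T^{>S}$ be the intersection of the kernels of the corresponding $[H]^*$. Define $W_T^{<S}$ and $W_T^{\ge S}$ in the same way, using $\PLab(H)<S$.

\begin{corollary}\label{cor:filtrations}
For reduced $S$, the modules $\nabla(S)$ and $\Delta(S)$ are projective of rank $\sigma_S$. For all $S,T\in\YFS_N$, the operators $[H]$ and $[H]^*$ induce isomorphisms
\[
\bigoplus_H\nabla(S)\longrightarrow W_T^{\le S}/W_T^{<S},\qquad
W_T^{\ge S}/W_T^{>S}\longrightarrow\bigoplus_H\Delta(S),
\]
where $H$ runs over the reduced half diagrams on $T$ with $\PLab(H)=S$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{theo:decomposition} to the source of each $[H]$, and then use Lemma~\ref{lem:reduce}. This shows that $W_T^{\le S}$ is the direct sum of the $[H]L_{\PLab(H)}$ with $H$ reduced and $\PLab(H)\le S$. Since $W_S^{<S}=I_S$, we get $W_S=L_S\oplus I_S$ for reduced $S$. As $[H]I_S\subseteq W_T^{<S}$ when $\PLab(H)=S$, the first isomorphism follows. The terms of this filtration are direct summands. So the statements about $\Delta(S)$ follow by taking annihilators of the same filtration in the dual model.
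\end{proof}

\section{The Okada algebra as a centralizer algebra}

We first determine the centralizer of $\Ok_N$ on $W=W_{[N]}$. We then compute the second centralizer and identify it with $\Ok_N^J$.

\subsection{The clone Schur algebra}
We call $\Sch_N=\End_{\Ok_N}(W)$ the \defn{clone Schur algebra} of the model. A family of endomorphisms $f_S\in\End(W_S)$ is \defn{compatible} if it commutes with all elementary maps and reverses between the sets on which it is defined.

\begin{lemma}\label{lem:families}
The map $(f_S)\mapsto f_{[N]}$ identifies the compatible families on $\YFS_N$ with $\Sch_N$.
\end{lemma}
\begin{proof}
For a compatible family, $f_{[N]}$ commutes with $\E_i=\alpha_i\alpha_i^*$. It determines the family because each $\iota_S$ is injective. Conversely, $f\in\Sch_N$ commutes with $\iota_S\pi_S$. As $\iota_S$ is injective and $\pi_S$ is surjective, there is a unique $f_S$ with $f\iota_S=\iota_Sf_S$, and it satisfies $\pi_Sf=f_S\pi_S$. The identities $\iota_T\alpha_i=\iota_S$ and $\alpha_i^*\pi_T=\pi_S$ show that this family commutes with all $\alpha_i$ and $\alpha_i^*$. The maps $\beta_i$ and $\beta_i^*$ are products of these.
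\end{proof}

Thus $W_S$, $\Delta(S)$ and $\nabla(S)$ are $\Sch_N$-modules, and the isomorphisms of Corollary~\ref{cor:filtrations} are $\Sch_N$-linear.

\begin{lemma}[Extension lemma]\label{lem:extension}
Every compatible family $(f_S)_{S<T}$ extends to a compatible family $(f_S)_{S\le T}$.
\end{lemma}
\begin{proof}
The module $I_T$ is the direct sum of the $[H]L_S$ with $H$ reduced on $T$ and $S=\PLab(H)<T$. It is a direct summand of $W_T$. So there is $\Phi\in\End(W_T)$ with $\Phi[H]v=[H]f_Sv$ for all such $H$ and all $v\in L_S$.

Let $g:W_{S'}\to W_T$ be elementary. The module $W_{S'}$ is spanned by vectors $[H']v$, with $H'$ reduced, $\PLab(H')=S$ and $v\in L_S$. By Lemma~\ref{lem:reduce}, $g[H']$ is a multiple of one of the operators $[H]$ above. Hence
\[
\Phi g[H']v=g[H']f_Sv=gf_{S'}[H']v,
\]
and so $\Phi g=gf_{S'}$. The same argument in the dual model gives $\Psi\in\End(W_T)$ with $h^*\Psi=f_{S''}h^*$ for every elementary map $h:W_{S''}\to W_T$.

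By Lemma~\ref{lem:local}, the given family commutes with $h^*g$. Therefore $h^*(\Phi-\Psi)g=0$ for all $g$ and $h$. Let $P$ be a projection of $W_T$ onto $I_T$, and put $f_T=\Psi+(\Phi-\Psi)P$. Then $f_Tg=\Phi g$ and $h^*f_T=h^*\Psi$, as required.
\end{proof}

Let $\mathcal I^{\ge S}$ be the ideal of those $f\in\Sch_N$ with $f_{S'}=0$ for all $S'<S$, and let $\mathcal I^{>S}$ consist of those that also have $f_S=0$. Recall that an algebra is \defn{split quasi-hereditary} \cite{CPS90} if it has a finite chain of ideals with $\K$-projective layers of the following form. In the corresponding quotient algebra $A$, each layer is $A\varepsilon A\simeq A\varepsilon\otimes_\K\varepsilon A$ for an idempotent $\varepsilon$ with $\varepsilon A\varepsilon\simeq\K$. The modules $A\varepsilon$ and $(\varepsilon A)^\vee$ are called standard and costandard. A module filtered both by standard and by costandard modules is \defn{tilting}.

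\begin{theorem}\label{theo:qh}
The map $f\mapsto f_S$ induces an isomorphism of bimodules
\[
\mathcal I^{\ge S}/\mathcal I^{>S}\simeq\Hom_\K(\nabla(S),\Delta(S))=\Delta(S)\otimes\nabla(S)^\vee.
\]
The algebra $\Sch_N$ is split quasi-hereditary, of rank $\sum_{S\text{ reduced}}\sigma_S^2$. Its standard and costandard modules are the $\Delta(S)$ and $\nabla(S)$ with $S$ reduced, and every $W_T$ is tilting.
\end{theorem}
\begin{proof}
A family on the sets $\le S$ that vanishes below $S$ is compatible exactly when $f_S$ kills $I_S$ and has image in $\Delta(S)$. By Lemma~\ref{lem:extension}, every such family extends to an element of $\Sch_N$. This gives the isomorphism. For reduced $S$, let $\varepsilon$ be the element $z_S\otimes\zeta_S$ of this layer, viewed in $A=\Sch_N/\mathcal I^{>S}$. By \eqref{eq:vacuum} it is idempotent, and
\[
A\varepsilon=\Delta(S)\otimes\zeta_S,\qquad\varepsilon A=z_S\otimes\nabla(S)^\vee,\qquad\varepsilon A\varepsilon=\K\varepsilon.
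\]
So the layer has the required form. The last assertion is Corollary~\ref{cor:filtrations}.
\end{proof}

\subsection{Intertwiners}
Let $p_S:W_S\to\nabla(S)$ be the quotient map.

\begin{lemma}\label{lem:hom}
For reduced $S$ and $S'$, the module $\Hom_{\Sch_N}(\Delta(S),\nabla(S'))$ is zero if $S\ne S'$. If $S=S'$, it is free on the restriction of $p_S$.
\end{lemma}
\begin{proof}
For $v\in\Delta(S)$ and $\varphi\in\nabla(S)^\vee$, choose $f^{v,\varphi}\in\mathcal I^{\ge S}$ acting on $W_S$ as $v\otimes\varphi$, and do likewise for $S'$. A homomorphism $\theta:\Delta(S)\to\nabla(S')$ satisfies
\[
\theta(v)=\theta(f^{v,\zeta_S}z_S)=f^{v,\zeta_S}\theta(z_S).
\]
If $S'<S$, this is zero. If $S'=S$, it equals $\zeta_S(\theta z_S)\,p_S(v)$, and no nonzero multiple of $p_S$ kills $z_S$. If $S'>S$, then for every $\varphi\in\nabla(S')^\vee$ the element $f^{z_{S'},\varphi}$ kills $\Delta(S)$. Hence $\varphi(\theta v)\,p_{S'}(z_{S'})=0$, and applying $\zeta_{S'}$ gives $\varphi(\theta v)=0$. Since $\nabla(S')$ is projective, $\theta=0$.
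\end{proof}

\begin{theorem}\label{theo:intertwiners}
For $T,T'\in\YFS_N$, the module $\Hom_{\Sch_N}(W_{T'},W_T)$ is free on the operators $[H][H']^*$, where $H$ and $H'$ are reduced half diagrams on $T$ and $T'$ with $\PLab(H)=\PLab(H')$.
\end{theorem}
\begin{proof}
We first show that, for reduced $S$, the module $\Hom_{\Sch_N}(W_{T'},\nabla(S))$ is free on the maps $p_S[H']^*$ with $H'$ reduced and $\PLab(H')=S$. Let $\theta$ be such a homomorphism. By Corollary~\ref{cor:filtrations} and Lemma~\ref{lem:hom}, it vanishes on $W_{T'}^{>S}$. For the same reasons, it agrees on $W_{T'}^{\ge S}$ with a unique linear combination of the $p_S[H']^*$. The difference factors through $W_{T'}/W_{T'}^{\ge S}$. This quotient is filtered by modules $\Delta(S')$ with $S'<S$, so the difference is zero.

Now let $\theta:W_{T'}\to W_T$ be a homomorphism with image in $W_T^{\le S}$. By Corollary~\ref{cor:filtrations} and the first paragraph, it agrees modulo $W_T^{<S}$ with a unique linear combination of the $[H][H']^*$ whose propagating labels are $S$. Induction on $S$ gives both spanning and linear independence.
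\end{proof}

\subsection{The diagram basis and the kernel}
Let $H$ be a half diagram on $[N]$ with $\PLab(H)=S$, and factor it by Lemma~\ref{lem:factor}. Let $\mathsf m_H$ be the word obtained by erasing each $\alpha_i$ and replacing each $\beta_i$ by $\E_i$. By \eqref{eq:words}, $[H]=\mathsf m_H\iota_S$. Dually, $[H]^*=\pi_S\mathsf m_H^*$, where $\mathsf m_H^*$ is the reversed word. So, for $D=H\bowtie H'$, the word
\[
\mathsf w_D=\mathsf m_H\,\mathsf e_S\,\mathsf m_{H'}^*
\]
acts as $[H][H']^*$ in every tensor model.

\begin{proposition}\label{prop:basis}
Over every ring $\K$, the words $\mathsf w_D$ form a basis of $\Ok_N$, and $\mathsf w_D=\E_D$. Every tensor model with $J=\varnothing$ is faithful.
\end{proposition}
\begin{proof}
By \eqref{eq:okada}, the sum $\sum_{k=1}^{n+1}\Ok_n\E_n\E_{n-1}\cdots\E_k$ is a right ideal of $\Ok_{n+1}$ containing $1$. Hence $\Ok_N$ is spanned by $N!$ elements. Take any model with $J=\varnothing$; one exists by Theorem~\ref{theo:existence}. By Theorem~\ref{theo:intertwiners}, the $N!$ words $\mathsf w_D$ map to a basis of $\End_{\Sch_N}(W)$. So $\Ok_N\to\End_{\Sch_N}(W)$ is surjective, hence bijective, and the $\mathsf w_D$ form a basis.

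Next we evaluate $\mathsf w_D$ in the diagram monoid. For a half diagram $G$ on $T$, let $\widehat G$ be the half diagram on $[N]$ obtained by adding arcs $\{i,i+1\}$ labelled $i$ for $i\in F(T)$. The word $\mathsf e_S$ evaluates to $\widehat{\id_S}\bowtie\widehat{\id_S}$. Applying $\alpha_i$ to $G$ does not change $\widehat G$. If $\beta_i$ applies to $G$, then $\widehat G$ contains the arc $\{i+1,i+2\}$ labelled $i+1$. Left multiplication by $\mathsf A_i$ then moves the endpoint $i$ to $i+2$ and creates the arc $\{i,i+1\}$ labelled $i$. The moved arc keeps its label, which is at most $i$. So $\widehat G$ becomes $\widehat{\beta_iG}$, and the other half is unchanged. The same holds on the right, and therefore $\mathsf w_D$ evaluates to $D$.

By \eqref{eq:hs-product}, $\mathsf w_D=\lambda\E_D$ over $\mathbb Q(X,Y)$, for a monomial $\lambda$. Over $\mathbb Z[X,Y]$ the $\mathsf w_D$ form a basis, and $\E_D$ lies in their span. So $\lambda$ is a unit of this ring, and $\lambda=1$. The equality now specializes to every $\K$.
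\end{proof}

\begin{theorem}\label{theo:kernel}
For every tensor model, the action induces an isomorphism $\Ok_N^J\simeq\End_{\Sch_N}(W)$. The elements $\E_D$ with $D$ reduced form a basis of $\Ok_N^J$.
\end{theorem}
\begin{proof}
The action factors through $\Ok_N^J$ by Lemma~\ref{lem:J}. The reduced $\E_D$ map to a basis of $\End_{\Sch_N}(W)$ by Theorem~\ref{theo:intertwiners}. So it suffices to show that they span $\Ok_N^J$.

Let $D=H\bowtie H'$ have a lowerable arc labelled $i+2$, where $i\in J$. By symmetry we may assume that it is an arc of $H$. Let $D'$ be obtained by changing this label to $i$. Since $y_i$ is a unit, it is enough to prove that $\E_{D'}-y_i\E_D$ lies in the ideal generated by the relations \eqref{eq:extra}. This is a statement about $\Ok_N$, so we may verify it in a faithful model.

We claim that
\[
\E_D=PQ,\qquad\E_{D'}=P\beta_i\beta_i^*Q,
\]
where $P:W_T\to W$ and $Q:W\to W_T$ are products of elementary maps and reverses, and $i+2$ starts a run of $T$. If the arc is propagating, take $T=\PLab(H)$, $P=[H]$ and $Q=[H']^*$. If it is closed, factor $[H]$ by Lemma~\ref{lem:factor}, and cut the product at the target $W_T$ of the factor $\alpha_{i+2}$ that creates this arc. The parent label is less than $i$, so $i+2$ starts a run of $T$. The identity $\beta_i\beta_i^*\alpha_{i+2}=\beta_i\beta_{i+1}\alpha_i$ then proves the claim.

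By \eqref{eq:words} and its dual, $P=\mathsf u\iota_T$ and $Q=\pi_T\mathsf v$ for some $\mathsf u,\mathsf v\in\Ok_N$. Finally,
\[
\iota_T(\beta_i\beta_i^*-y_i)\pi_T=(\E_i\E_{i+1}\E_i-y_i\E_i)\prod_{j\in F(T)\setminus\{i\}}\E_j,
\]
which lies in the required ideal.
\end{proof}

\begin{remark}
Let $J=\{k,k+1,\dots\}$. In a reduced diagram, a label that is at least $k$ must be the least integer of the correct parity that is at least $k$ and exceeds the parent label. So replacing each label $\ell$ by $\min(\ell,k)$ is a bijection from reduced diagrams to the truncated diagrams of \cite[Section 8.1]{HS26}. With the usual parameters, $k=1$ and $k=2$ give the Temperley--Lieb and blob algebras.
\end{remark}

\subsection{Cell modules}

\begin{theorem}\label{theo:cellular}
The basis of reduced diagrams of $\Ok_N^J$ is cellular in the sense of \cite{GL96}. The cell poset consists of the reduced Fibonacci sets under dominance, and the involution reverses words. The cell module $V^S$ is isomorphic to $\Hom_{\Sch_N}(\Delta(S),W)$.
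\end{theorem}
\begin{proof}
Reversal of words preserves \eqref{eq:okada} and \eqref{eq:extra}, and it exchanges $\mathsf w_{H\bowtie H'}$ with $\mathsf w_{H'\bowtie H}$. Let $a\in\Ok_N^J$, and let $H$ be reduced with $\PLab(H)=S$. Theorem~\ref{theo:intertwiners}, applied to $a[H]:W_S\to W$, gives
\begin{equation}\label{eq:cell}
a[H]=\sum_{\PLab(G)=S}r_a(G,H)\,[G]+\sum_{\PLab(G)=\PLab(G')\prec S}\mu_{G,G'}\,[G][G']^*,
\end{equation}
with $G$ and $G'$ reduced. Multiply on the right by $[H']^*$. By the dual of Lemma~\ref{lem:reduce}, the second sum becomes a combination of basis elements with propagating labels $\prec S$. The coefficients $r_a(G,H)$ do not depend on $H'$, so the basis is cellular.

By Corollary~\ref{cor:filtrations} and Lemma~\ref{lem:hom}, a homomorphism $\Delta(S)\to W$ has image in $W^{\le S}$ and is determined by its class modulo $W^{<S}$. Hence $\Hom_{\Sch_N}(\Delta(S),W)$ is free on the restrictions of the $[H]$ with $H$ reduced and $\PLab(H)=S$. The second sum in \eqref{eq:cell} vanishes on $\Delta(S)$. So $a$ acts on this basis by the matrix $r_a$, which defines the cell module.
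\end{proof}

\begin{corollary}
If $\K$ is a field and $\Ok_N^J$ is semisimple, then the modules $\nabla(S)\simeq\Delta(S)$, for reduced $S$, are simple and pairwise non-isomorphic, and $W\simeq\bigoplus_{S\text{ reduced}}V^S\otimes\nabla(S)$.
\end{corollary}
\begin{proof}
The centralizer $\Sch_N$ is semisimple. The standard and costandard modules have only scalar endomorphisms, since $\varepsilon A\varepsilon=\K\varepsilon$, so they are simple. Now apply Lemma~\ref{lem:hom}, Corollary~\ref{cor:filtrations} and Theorem~\ref{theo:cellular}.
\end{proof}

\section{Clone Schur functions as characters}

We now assemble the algebras $\Sch_N$ into one bialgebra and compute characters. In the diagonal model this leads to a tableau formula.

\subsection{The bialgebra}
Choose a basis of each $W_i$. Let $\B$ be the algebra generated by the entries of $d_i\times d_i$ matrices $\mathbf u_i=(u^{(i)}_{ab})$, for $i\ge1$, subject to
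\begin{equation}\label{eq:frt}
\E_i\,\mathbf u_i\mathbf u_{i+1}=\mathbf u_i\mathbf u_{i+1}\,\E_i\qquad\text{in }\End(W_i\otimes W_{i+1})\otimes\B.
\end{equation}
As in \cite{RTF90}, the coproduct $u^{(i)}_{ab}\mapsto\sum_cu^{(i)}_{ac}\otimes u^{(i)}_{cb}$ and the counit $u^{(i)}_{ab}\mapsto\delta_{ab}$ respect these relations. So $\B$ is a bialgebra, coacting on $W_i$ by $e_b\mapsto\sum_ae_a\otimes u^{(i)}_{ab}$.

By (M2), $k_i$ takes the value $1$ on some vector, and some linear form takes the value $1$ on $c_i$. Applying these to \eqref{eq:frt} gives a group-like element $\mathbf y_i\in\B$ with
\[
\mathbf u_i\mathbf u_{i+1}c_i=c_i\,\mathbf y_i,\qquad k_i\mathbf u_i\mathbf u_{i+1}=\mathbf y_i\,k_i.
\]
It is the analogue of a quantum determinant. Let $\Lambda_i$ be the corresponding comodule of rank one. We make $W_S$ a comodule by inserting $\Lambda_i$ in the place of $W_i\otimes W_{i+1}$ for $i\in F(S)$. Then $\alpha_i$ and $\alpha_i^*$ are comodule maps, and hence so is $\beta_i$. Thus $\nabla(S)$ is a comodule.

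The \defn{character} of a $\K$-projective comodule is the trace of its coaction, an element of $\B$. Characters are additive on exact sequences and multiplicative on tensor products. The characters of $W_i$ and $\Lambda_i$ are $\mathbf x_i=\sum_au^{(i)}_{aa}$ and $\mathbf y_i$.

\begin{theorem}\label{theo:characters}
The entries of $\mathbf u_1\cdots\mathbf u_N$ span a subcoalgebra of $\B$ whose dual is $\Sch_N$, and $\End^{\B}(W)=\End_{\Sch_N}(W)$. For reduced $S$, the character of $\nabla(S)$ is $s_S(\mathbf x,\mathbf y)$.
\end{theorem}
\begin{proof}
The algebra $\B$ is graded by words in the upper indices. Its component of degree $(1,2,\dots,N)$ is the quotient of $\End(W)^\vee$ by the entries of the commutators of $\mathbf u_1\cdots\mathbf u_N$ with the $\E_i$. The dual of this component is $\Sch_N$, so comodule endomorphisms of $W$ commute with $\Sch_N$. Conversely, $\End_{\Sch_N}(W)$ is generated by the $\E_i$, which are comodule maps.

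For the characters, let $S$ be reduced of rank $n\ge2$. If $n\notin S$, then $\nabla(S)=\nabla(S|n-2)\otimes\Lambda_{n-1}$. In the other two cases of \eqref{eq:clone}, the definition of $\nabla(S)$ gives right exact sequences
\begin{gather*}
\nabla(S|n-2)\otimes\Lambda_{n-1}\xrightarrow{\ \alpha_{n-1}\ }\nabla(S|n-1)\otimes W_n\longrightarrow\nabla(S)\longrightarrow0,\\
\nabla(S|n-3)\otimes W_{n-2}\otimes\Lambda_{n-1}\xrightarrow{\ \beta_{n-2}\ }\nabla(S|n-3)\otimes\Lambda_{n-2}\otimes W_n\longrightarrow\nabla(S)\longrightarrow0.
\end{gather*}
By Corollary~\ref{cor:filtrations} and \eqref{eq:clone}, all terms are projective and the middle rank is the sum of the other two. So the first map is injective in each case, and the characters satisfy \eqref{eq:clone}.
\end{proof}

Theorem~\ref{theo:general}, and hence Theorem~\ref{theo:main}, now follows from Lemma~\ref{lem:J} and Theorems~\ref{theo:existence}, \ref{theo:qh}, \ref{theo:kernel}, \ref{theo:cellular} and~\ref{theo:characters}.

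\subsection{Tableaux and the RSK correspondence}

\begin{definition}
A \defn{semistandard tableau} of shape $S\in\YFS_N$ is a choice of $P(s)\in[s]$ for each $s\in S$, such that
\begin{enumerate}
\item $P(s)\ge s-1$ if $s$ starts a run of $S$;
\item $(P(s),P(s+1))\ne(s,s)$ if $s,s+1\in S$.
\end{enumerate}
Its weight is $t^P=\prod_{s\in S}t_{s,P(s)}\prod_{i\in F(S)}y_i$, in the variables of \eqref{eq:t}.
\end{definition}

In the diagonal model, the vectors $\bigotimes_se_{P(s)}$ span the standard pieces of Lemma~\ref{lem:span}, provided each $U_t$ is taken to be a coordinate submodule. They therefore give a basis of $\nabla(S)$.

Let $P$ have shape $S$ of rank $n$, and put $m=\max(S\cup\{0\})$. We \defn{insert} a letter $a\in[n+1]$ into $P$ as follows.
\begin{itemize}
\item If $m>0$ and $a=P(m)=m$, delete $m$ from the shape.
\item Otherwise, let $\ell$ be the least integer with $\ell>m$, $\ell\ge a$ and $\ell\equiv n+1\pmod2$. Add $\ell$ to the shape, with entry $a$.
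\end{itemize}
As in Berele's symplectic insertion \cite{Ber86}, a new letter may cancel an old one.

\begin{theorem}\label{theo:rsk}
Under the change of variables \eqref{eq:t}, we have $s_S=\sum_Pt^P$, summed over the semistandard tableaux of shape $S$. Successive insertion is a bijection
\[
[1]\times[2]\times\dots\times[N]\longrightarrow\bigsqcup_{S\in\YFS_N}\{\text{tableaux of shape }S\}\times\{\text{chains ending at }S\},
\]
where the chain records the successive shapes. The tableau $P$ of the word $a_1\cdots a_N$ has weight $\prod_it_{i,a_i}$.
\end{theorem}
\begin{proof}
By \eqref{eq:t},
\begin{equation}\label{eq:weight}
y_j\,t_{j+2,a}=t_{j,a}\,y_{j+1}\qquad(a\le j).
\end{equation}
Hence $y_{n-2}(t_{n,n-1}+t_{n,n})=y_{n-2}x_n-x_{n-2}y_{n-1}$, so the generating function satisfies the third case of \eqref{eq:clone}. The first case is clear. For the second, note that the entry $P(s)=s$ is always allowed at the largest element of a shape. So the fillings that violate only condition (2) at $s=n-1$ correspond to the tableaux of shape $S|n-2$, with extra weight $t_{n-1,n-1}t_{n,n-1}=y_{n-1}$. This proves the formula.

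Insertion produces a semistandard tableau whose shape covers $S$. Indeed, if $\ell=m+1$, condition (2) holds because the first rule did not apply. If $\ell>m+1$, then $a\ge\ell-1$ by the minimality of $\ell$. Conversely, let $P'$ have shape $T\gtrdot S$. If $T=S\cup\{\ell\}$, its unique preimage with shape $S$ is its restriction to $S$, with $a=P'(\ell)$. If $T=S\setminus\{m\}$, its unique preimage is its extension by $P(m)=m$, with $a=m$. The bijection follows by induction on $N$.

For the weights, repeated use of \eqref{eq:weight} moves the factor $t_{n+1,a}$ down to $t_{\ell,a}$, and changes the factors $y_j$ to those of the new shape. In the case of a deletion, it moves down to $t_{m+1,m}$, and then $t_{m,m}t_{m+1,m}=y_m$.
\end{proof}

A single insertion step gives a bijective proof of the Pieri rule \eqref{eq:pieri}.

\begin{example}
For $N=3$, the words $121$ and $123$ have shape $\{1,2,3\}$, and the words $112$ and $113$ have shape $\{3\}$. The words $111$ and $122$ both give the unique tableau of shape $\{1\}$, with chains passing through $\varnothing$ and $\{1,2\}$ respectively in rank $2$.
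\end{example}

\section{Limits of the duality}\label{sec:limits}

In this section $\K$ is a field. We show how far the tensor factors and the bialgebra can be simplified.

\subsection{Growth of the tensor factors}
If $y_i=0$, then $d_{i+2}\ge2d_i$ in every tensor model, because $\beta_i$ is injective, $\beta_i^*$ is surjective and $\beta_i^*\beta_i=0$. So exponential growth cannot be avoided in Theorem~\ref{theo:existence}. For nonzero $y_i$, we can determine the least dimensions to within $1$.

\begin{proposition}
Let all $y_i$ be nonzero.
\begin{enumerate}
\item Suppose that operators $\E_i$ of rank $r_i$ on $W_i\otimes W_{i+1}$ give a faithful action of $\Ok_N$. Then $r_i/(d_id_{i+1})$ is strictly decreasing for $1\le i<N$. In particular, for $N\ge3$, no faithful action uses the same space and the same operator in every position.
\item An action by rank one operators that is faithful for all $N$ has $d_i\ge\lfloor i/2\rfloor+1$.
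\item For every $X$, there is a faithful tensor model with $d_i=\lfloor i/2\rfloor+2$.
\end{enumerate}
\end{proposition}
\begin{proof}
On $W_i\otimes W_{i+1}\otimes W_{i+2}$, the operator $P=y_i^{-1}\E_i\E_{i+1}$ is idempotent and satisfies $\E_{i+1}P=\E_{i+1}$. So it has rank $d_ir_{i+1}$. Its image lies in that of $\E_i$, which has dimension $r_id_{i+2}$. Equality would give $\E_i\E_{i+1}\E_i=y_i\E_i$, which is false in $\Ok_N$. This proves (1).

For (2), part (1) gives $d_{i+2}>d_i$. Also $d_2\ge d_1$ by Proposition~\ref{prop:rank-one}, and $d_1d_2>1$ by faithfulness. So $d_2\ge2$, and the bound follows.

For (3), start with an invertible non-scalar $2\times2$ matrix $M_1$ of trace $x_1$. For even $i$, use \eqref{eq:flat}. For odd $i$, put $W_{i+1}=W_i^\vee\oplus\K$, let $C_i$ be the inclusion, and put
\[
K_i=(M_i^\tp,0),\qquad M_{i+1}=\begin{pmatrix}A&b\\ c&e\end{pmatrix},\qquad A=y_i(M_i^\tp)^{-1},\qquad e=x_{i+1}-\tr A.
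\]
Since $A$ is not scalar, we can choose $b$ with $A^{-1}b$ and $A^{-2}b$ linearly independent. Choose the row vector $c$ with $cA^{-1}b=e-1$. Then $M_{i+1}$ is invertible and non-scalar, and $\tr M_{i+1}^{-1}=\tr A^{-1}+1+cA^{-2}b$. The value $cA^{-2}b$ is still free, and we fix it so that $y_{i+1}\tr M_{i+1}^{-1}=x_{i+2}$. Now \eqref{eq:M} holds for all $i$. By Proposition~\ref{prop:rank-one} this is a tensor model, and it has $J=\varnothing$.
\end{proof}

\subsection{Hopf algebras}
Deleting $W_1$ from a tensor model gives a tensor model for the shifted parameters. So, when $J=\varnothing$, the same bialgebra $\B$ also realizes the shifted Okada algebra, of dimension $(N-1)!$, on $W_2\otimes\dots\otimes W_N$. A Hopf algebra cannot do both for all $N$ in the semisimple case. The argument is a form of the usual bound for the norm of an inclusion matrix by the Jones index \cite{Jon83}.

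\begin{proposition}
Let $W_1,\dots,W_N$ be finite dimensional modules, or comodules, over a Hopf algebra. Suppose that $M=W_2\otimes\dots\otimes W_N$ and $W_1\otimes M$ are semisimple, and that their endomorphism algebras are split, of dimensions $(N-1)!$ and $N!$. Then $N\le(\dim W_1)^2$.
\end{proposition}
\begin{proof}
Write $M=\bigoplus_aL_a^{\oplus m_a}$, with the $L_a$ simple and pairwise non-isomorphic. Put $\ell_a=\dim L_a$ and $n_{ab}=\dim\Hom(W_1\otimes L_a,W_1\otimes L_b)$. By semisimplicity, $n_{ab}=n_{ba}$. The antipode provides a dual of $W_1$, and adjunction gives $n_{ab}=\dim\Hom(W_1^\vee\otimes W_1\otimes L_a,L_b)$. Hence $\sum_bn_{ab}\ell_b\le(\dim W_1)^2\ell_a$. Using $2m_am_b\le m_a^2\ell_b/\ell_a+m_b^2\ell_a/\ell_b$, we get
\[
N!=\sum_{a,b}n_{ab}m_am_b\le\sum_a\frac{m_a^2}{\ell_a}\sum_bn_{ab}\ell_b\le(\dim W_1)^2\,(N-1)!.\qedhere
\]
\end{proof}

\section{Prospectives}

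\subsection{Other partners}
The last proposition leaves room for a Hopf algebra that depends on $N$, or for one that acts on infinite dimensional spaces. We do not know whether either exists. It would also be natural to extend Theorem~\ref{theo:general} to local operators of higher rank.

\subsection{Simple modules}
Over a field, Theorem~\ref{theo:kernel} identifies the dimensions of the simple $\Ok_N^J$-modules with the multiplicities of the indecomposable tilting summands of $W$. A rule for decomposing the tensor product of an indecomposable tilting comodule with $W_{N+1}$ would therefore compute these dimensions recursively, as it does for the Temperley--Lieb algebra.

\end{document}
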